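\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bT}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\sfP}{\mathsf P}
\newcommand{\sfC}{\mathsf C}
\newcommand{\bH}{\overline{\mathsf H}}
\newcommand{\bK}{\overline{\mathsf K}}
\newcommand{\bP}{\overline{\mathsf P}}
\newcommand{\bQ}{\overline{\mathsf Q}}
\newcommand{\bV}{\overline V}
\newcommand{\A}{\mathcal A_{\hat q}(\Sigma,\lambda)}
\newcommand{\rA}{\overline{\mathcal A}_{\hat q}(\Sigma,\lambda)}
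\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rankZ}{rank_{\mathcal Z}}

\title[Center of stated $\SL(n)$-skein algebras]{Center of stated $\SL(n)$-skein algebras: a short computation of the PI-degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Karuo and Wang for the rank of a stated $\SL(n)$-skein algebra over its center at an even root of unity. We factor the commutation form of the L\^e--Yu quantum torus through the weights at the punctures, and then compute the rank with one elementary index lemma. The argument works at every root of unity and for the reduced quantum torus as well, so it also settles the cases that were left open. The anti-symmetric matrix decompositions follow as a corollary.
\end{abstract}

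\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
L\^e and Sikora \cite{LS21} associate to a punctured bordered surface $\Sigma$ the stated $\SL(n)$-skein algebra $\cS_n(\Sigma)$, which depends on a parameter $\hat q$. It has a quotient $\overline\cS_n(\Sigma)$, the reduced stated skein algebra \cite{LY23}. Suppose that $\Sigma$ is connected with non-empty boundary and that $\hat q$ is a root of unity. Then $\cS_n(\Sigma)$ is a finitely generated domain which is finite over its center \cite{LY23,KW24}. By the Unicity theorem \cite{BG02,FKBL19}, its generic irreducible representations have dimension equal to the PI-degree, the square root of the rank over the center.

Yu \cite{Yu23} found this rank for $n=2$. For general $n$ and surfaces without interior punctures, Karuo and Wang found it at odd roots of unity in \cite{KW24}, and at most even roots of unity in \cite{KW25}. For the related graph algebras at odd roots of unity, see \cite{BFR26}. The proof in \cite{KW25} starts from block matrices computed in \cite{KW24}, determines generators of the center in four parity cases, and then compares a chain of auxiliary lattices. Two of the comparisons need central elements constructed by skein theory. The purpose of this paper is to reach the rank without any of these steps.

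\subsection{Main results}
Throughout, $\Sigma$ is a connected triangulable punctured bordered surface with non-empty boundary and no interior punctures, and $\lambda$ is a triangulation of $\Sigma$. The compact surface $\overline\Sigma$ has genus $g$ and $b$ boundary components, of which $t$ carry an even number of punctures. Put
$$\ell=\#\partial\Sigma,\qquad r=\ell-\chi(\Sigma)=\ell+2g+b-2,\qquad |W|=(n-1)\ell .$$
Let $\hat q^2$ have order $m''$. Following \cite{KW25}, put
$$m'=\frac{m''}{\gcd(m'',n)},\qquad d=\gcd(m',2n),\qquad m=\frac{m'}d,\qquad n'=\frac{2n}d .$$
Note that $m$ and $n'$ are coprime, and that $m'$ is even if $n'$ is odd. We write $\A$ and $\rA$ for the $A$-version quantum tori of L\^e and Yu, recalled in Section~\ref{sec:tori}.

\begin{introthm}\label{thm:main}
At every root of unity,
$$\rankZ\cS_n(\Sigma)=\rankZ\A=2^{\varepsilon}\,d^{\,r-t}\,m^{(n^2-1)r-t(n-1)},$$
where
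$$\varepsilon=\left\{\begin{array}{lll}
0&\text{if $m'$ is odd},&{\rm(i)}\\
|W|-r+t&\text{if $n'$, $m$ and $n$ are odd},&{\rm(ii)}\\
|W|-r+t-(b-t)&\text{if $n'$, $m$ are odd and $n$ is even},&{\rm(iii)}\\
|W|-r+t-(b-t)(n-1)&\text{if $m$ is even},&{\rm(iv)}\\
-2g-2\lfloor\frac{b-t}2\rfloor&\text{if $n'$ is even and $m'\equiv2\bmod4$},&{\rm(v)}\\
-2g-2\max\{b-t-1,0\}&\text{if $n'$ is even and $4\mid m'$}.&{\rm(vi)}
\end{array}\right.$$
\end{introthm}

The five lines of \cite[Theorem 1]{KW25} are, in order, (ii), (v), (iv), (iii) and (vi). There, (iii) and (vi) are proved only for $b=t$. Case (i) is due to \cite{KW24}. For $n=2$, all cases agree with \cite[Theorem 5.3]{Yu23}.

\begin{introthm}\label{thm:reduced}
At every root of unity and for every triangulation $\lambda$,
$$\rankZ\rA=2^{\bar\varepsilon}\,d^{\,r-t}\,m^{(n^2-1)r-\binom n2\ell-t(n-1)-(b-t)\lfloor n/2\rfloor}.$$
Here $\bar\varepsilon=\varepsilon$, except in case {\rm(iv)}, where $\bar\varepsilon$ is the value in {\rm(ii)} for odd $n$ and the value in {\rm(iii)} for even $n$. This number is also $\rankZ\overline\cS_n(\Sigma)$ whenever the reduced quantum trace is injective, for instance when $\Sigma$ is a polygon.
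\end{introthm}

For a special class of triangulations, this is in \cite{KW24} at odd roots of unity and in \cite[Theorem 2]{KW25} when $m'$ is even and $n$ is odd. For a disconnected surface, the ranks in both theorems are the products of the ranks of the components.

We prove the two theorems together. A calculation in one triangle (Lemma~\ref{lem:local}) shows that the commutation form of the torus is
\begin{equation}\label{eq:intro}
\omega(x,y)=\kappa\bigl(x,\;2y-\varphi(\wt y)\bigr).
\end{equation}
Here $\kappa$ has only the invariant factors $1$ and $n$, the map $\wt$ records an $\mathfrak{sl}_n$-weight at each puncture, and $\varphi$ converts such weights into boundary vertices. Lemma~\ref{lem:index} then reduces the rank to the order of a group that depends only on the boundary of $\overline\Sigma$. The only external input is the construction of the tori and the quantum traces (Theorem~\ref{thm:LY}). No result of \cite{KW24,KW25} is used.

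Several ingredients have predecessors. The block formulas for $\mathsf K\mathsf Q$ in \cite{Yu23}, \cite[Lemma 5.3]{KW24} and \cite[Section 4.2]{KW25} express parts of \eqref{eq:intro} in coordinates. Those papers also relate balanced vectors to cocycles. The components of $\wt$ are the level lines around a puncture, which underlie the Casimirs of \cite{FG06} and are used in \cite{Wan25}. Factoring a form $\kappa-\kappa^T$ through $\kappa$ is a standard device for Seifert and Euler forms. PI-degrees of other quantum algebras have been reduced to a Weyl group element or a permutation in \cite{DKP95,BLR22}. What is added here is the integral factorization \eqref{eq:intro} for these tori and the count in Section~\ref{sec:PI}.

\section{Preliminaries}

\subsection{Notations}
Algebras are over $\bC$, $n\ge2$, and $\bZ_k=\bZ/k\bZ$. The rank of a domain over its center $\cZ$ is its dimension after extending scalars to the fraction field of $\cZ$. The \textbf{right radical modulo $M$} of an integer bilinear form $\beta$ on a lattice $A$ is $\{y\in A\mid\beta(A,y)\subset M\bZ\}$. The left radical is defined symmetrically.

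Let $L$ be the weight lattice of $\mathfrak{sl}_n$, with basis $\varpi_1,\dots,\varpi_{n-1}$, and set $\varpi_0=\varpi_n=0$. The simple roots $\alpha_i=2\varpi_i-\varpi_{i-1}-\varpi_{i+1}$ span the root lattice $R$, and
$$\langle\alpha_i,\varpi_j\rangle=\delta_{ij},\qquad n\langle\varpi_i,\varpi_j\rangle=n\min\{i,j\}-ij .$$
We identify $L/R$ with $\bZ_n$ by $\varpi_i\mapsto i$. For $e\mid n$, let $L_e=R+eL$, so that $L/L_e=\bZ_e$. The involution $*\colon\varpi_i\mapsto\varpi_{n-i}$ acts on $L/R$ as $-1$.

\subsection{Punctured bordered surfaces}
We have $\Sigma=\overline\Sigma\setminus\cP$, where the set of punctures $\cP\subset\partial\overline\Sigma$ meets every boundary component. The $\ell$ components of $\partial\Sigma$ are the \textbf{boundary edges}. They carry the boundary orientation. Each $p\in\cP$ is the terminal point of exactly one boundary edge, whose initial point we call $S(p)$. Thus $|\cP|=\ell$, and $S$ is a permutation of $\cP$ with $t$ even cycles and $b-t$ odd cycles. In particular $\ell\equiv b-t\bmod 2$.

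Label the corners of each triangle of $\lambda$ clockwise by $p_1,p_2,p_3$. Use barycentric coordinates $(i,j,k)$ with $i+j+k=n$, so that $p_1=(n,0,0)$, and so on. The \textbf{small vertices} are the integer points other than the corners. They form a set $\bV_\lambda$. For $p\in\cP$ and $1\le i\le n-1$, let $f(p,i)$ be the small vertex on the boundary edge from $S(p)$ to $p$ whose coordinate at the terminal end is $i$.

Let $\Sigma^*$ be obtained by attaching a triangle, along its side $p_1p_2$, to each boundary edge of $\Sigma$. Let $\lambda^*$ be the resulting triangulation. In the triangle attached to the edge ending at $p$, we have $p_1=S(p)$ and $p_2=p$, and $p_3$ is a \textbf{new} puncture. Let $U$ be the set of vertices $(i,0,n-i)$ of the attached triangles. These are the vertices $f(p_3,j)$ of $\Sigma^*$ with $p_3$ new. Put $V_\lambda=\bV_{\lambda^*}\setminus U$.

\subsection{Quantum tori and quantum trace maps}\label{sec:tori}
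For an anti-symmetric integer matrix $\sfP$, the \textbf{quantum torus} $\bT(\sfP)$ has invertible generators $a_v$ and relations $a_ua_v=\hat q^{\,2\sfP(u,v)}a_va_u$. It has a basis of monomials $a^y$, indexed by integer vectors $y$. The subalgebra generated by the $a_v$, without their inverses, is $\bT_+(\sfP)$.

In each triangle, join neighboring small vertices by arrows in the directions
$$(1,-1,0),\qquad(0,1,-1),\qquad(-1,0,1).$$
Arrows along the sides have multiplicity $1$ and run counterclockwise. All other arrows have multiplicity $2$. Let $\bQ_\lambda$ be the sum over all triangles of the signed adjacency matrices. Let $\sfC$ be the symmetric matrix on $\bV_\lambda$ with $\sfC(f(p,i),f(p,j))=\langle\alpha_i,\alpha_j\rangle$ and all other entries zero. The integer matrix $\bH_\lambda$ of \cite{LY23} is
\begin{equation}\label{eq:H}
\bH_\lambda=\tfrac12(\sfC-\bQ_\lambda).
\end{equation}
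A vector in $\bZ^{\bV_\lambda}$ is \textbf{balanced} if on each triangle it is congruent modulo $n$ to a function $c_1i+c_2j+c_3k$ with $c_1,c_2,c_3\in\bZ$. We regard $\bZ^{V_\lambda}$ as the group of vectors in $\bZ^{\bV_{\lambda^*}}$ vanishing on $U$.

\begin{thm}[{\cite[Lemmas 11.2, 11.9, Proposition 11.10, Theorems 11.7, 13.1]{LY23}}]\label{thm:LY}
We have $|V_\lambda|=(n^2-1)r$ and $|\bV_\lambda|=(n^2-1)r-\binom n2\ell$. Moreover:
\begin{enumerate}
\item[(a)] $\bH_\lambda$ is nonsingular, and the rows of $\bK_\lambda=n\bH_\lambda^{-1}$ form a basis of the balanced vectors. By definition, $\rA=\bT(\bP_\lambda)$ with $\bP_\lambda=\bK_\lambda\bQ_\lambda\bK_\lambda^T$.
\item[(b)] $\A=\bT(\sfP_\lambda)$, where $\sfP_\lambda$ is the matrix of the form $\bQ_{\lambda^*}$ in a certain basis of the group of balanced vectors in $\bZ^{V_\lambda}$.
\item[(c)] The quantum trace embeds $\cS_n(\Sigma)$ in $\bT(\sfP_\lambda)$, with image containing $\bT_+(\sfP_\lambda)$. The reduced quantum trace $\overline\cS_n(\Sigma)\to\bT(\bP_\lambda)$ has image containing $\bT_+(\bP_\lambda)$, and it is injective if $\Sigma$ is a polygon.
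\end{enumerate}
\end{thm}

Part (c) is all that we need to know about skein algebras, because of the following standard fact.

\begin{lem}\label{lem:rank}
Let $\omega$ be an anti-symmetric integer matrix, and let $\rho(M)$ be the index of its radical modulo $M$. The center of $\bT(n\omega)$ is spanned by the $a^y$ with $y$ in the radical modulo $m'$. Every algebra $\cS$ with $\bT_+(n\omega)\subset\cS\subset\bT(n\omega)$ has rank $\rho(m')$ over its center. Also, $\rho(M_1M_2)=\rho(M_1)\rho(M_2)$ for coprime $M_1,M_2$.
\end{lem}

\begin{proof}
We have $a^xa^y=\hat q^{\,2n\omega(x,y)}a^ya^x$, and $\hat q^{\,2n}$ has order $m'$. This gives the center of $\bT=\bT(n\omega)$. Coset representatives of the radical give a basis of $\bT$ over its center. Since $\cS$ contains every $a_v$, its center is $\cS\cap\cZ(\bT)$. Inverting the central elements $a_v^{m'}$ turns $\cS$ into $\bT$ and $\cZ(\cS)$ into $\cZ(\bT)$, so the two ranks agree. The last claim is the Chinese remainder theorem, as $\rho(M)$ is the order of the image of $\omega$ over $\bZ_M$.
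\end{proof}

\section{Center of the quantum tori}\label{sec:center}

\subsection{Weights of small vertices}
In this subsection we drop the subscript $\lambda$. We view $\bZ^{\bV}$ as the free abelian group on the small vertices, and write $\bK(x,y)=x\bK y^T$. Let $B=L^{\cP}=\bigoplus_{p\in\cP}Lp$, an orthogonal sum. Define the \textbf{weight} $\wt\colon\bZ^{\bV}\to B$ by
\begin{equation}\label{eq:wt}
\wt(i,j,k)=\varpi_ip_1+\varpi_jp_2+\varpi_kp_3 .
\end{equation}
As $\varpi_0=0$, a vertex on an edge receives the same weight from both adjacent triangles. Let $h_v=\sum_u\bH(v,u)\,u$ be the $v$-th row of $\bH$.

\begin{lem}\label{lem:local}
We have $\wt h_v=\alpha_ip$ if $v=f(p,i)$, and $\wt h_v=0$ if $v$ is not on $\partial\Sigma$.
\end{lem}

\begin{proof}
We compute the contribution of one triangle to $\sum_u\bQ(v,u)\wt u$. Corners may be counted as neighbors, since \eqref{eq:wt} gives them weight zero.

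Let $v=(i,j,k)$ be interior to the triangle. Its three outgoing neighbors have first coordinates $i-1,i,i+1$, and so do its three incoming neighbors. The same holds for the other two coordinates, so the contribution is zero.

Let $v=(i,j,0)$, which lies on the side running from $p_2$ to $p_1$. The contribution is
\begin{multline*}
\wt(i+1,j-1,0)-\wt(i-1,j+1,0)+2\wt(i-1,j,1)-2\wt(i,j-1,1)\\
=\alpha_jp_2-\alpha_ip_1 .
\end{multline*}
The other sides are the same by cyclic symmetry. An interior edge runs in opposite directions in its two triangles, so their contributions cancel. If the side is a boundary edge, then $v=f(p_1,i)$ and $\sum_u\sfC(v,u)\wt u=\alpha_ip_1+\alpha_jp_2$. Now use \eqref{eq:H}.
\end{proof}

\begin{cor}\label{cor:K}
For $x,y\in\bZ^{\bV}$,
\begin{align}
\bK(x,f(p,i))&=n\langle\wt x,\varpi_ip\rangle,\label{eq:K1}\\
\bK(x,y)+\bK(y,x)&=n\langle\wt x,\wt y\rangle,\label{eq:K2}\\
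\bK(x,y)-\bK(y,x)&=\tfrac1n\bP(x,y).\label{eq:K3}
\end{align}
\end{cor}

\begin{proof}
The $h_v$ are a basis over $\mathbb Q$, and $\bK(h_v,y)=n\,y(v)$. For $x=h_v$, both sides of \eqref{eq:K1} equal $n\delta_{v,f(p,i)}$ by Lemma~\ref{lem:local}. For $x=h_v$ and $y=h_u$, both sides of \eqref{eq:K2} equal $n\sfC(v,u)$, because $\bH+\bH^T=\sfC$. Finally, \eqref{eq:K3} follows from $\bQ=\bH^T-\bH$ and $\bK\,\bH=nI$.
\end{proof}

\subsection{Factorization of the commutation form}
We treat the two tori together. In each case we define a vertex set $V$, a lattice $A$ with a form $\kappa$, a map $\varphi\colon B\to A$, and an automorphism $\sigma$ of $B$. In both cases $B=L^{\cP}$ refers to the punctures of $\Sigma$, so $B$ has rank $|W|$.

In the \textbf{reduced case}, put $V=\bV_\lambda$, $A=\bZ^{V}$, $\kappa=\bK_\lambda$, and
$$\varphi(\varpi_ip)=f(p,i),\qquad\sigma(\mu p)=-\mu^*S(p).$$

In the \textbf{stated case}, apply the previous subsection to $(\Sigma^*,\lambda^*)$. Put $V=V_\lambda$. Let $A\subset\bZ^{\bV_{\lambda^*}}$ consist of the vectors whose weight vanishes at all new punctures, and let $\kappa$ be the restriction of $\bK_{\lambda^*}$ to $A$. Put
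$$\varphi(\varpi_ip)=(0,i,n-i)-(i,0,n-i),\qquad\sigma(\mu p)=\mu S(p),$$
where the two vertices lie in the attached triangle with $p_2=p$. Their difference has weight $\varpi_ip-\varpi_iS(p)$, so it belongs to $A$.

In both cases $\wt$ maps $A$ to $B$, and $\sigma$ acts on $B/R^{\cP}=\bZ_n^{\cP}$ as the permutation $S$. Set
$$\tau=2-\varphi\circ\wt\colon A\to A,\qquad B_0=\Bigl\{\sum_p\mu_pp\in B\Bigm|\sum_p\mu_p\in R\Bigr\}.$$

\begin{prop}\label{prop:factor}
In both cases $A$ has rank $|V|$, and the following hold.
\begin{enumerate}
\item[(a)] $\varphi$ is split injective, $\wt\circ\,\varphi=1-\sigma$, and $\kappa(x,\varphi\mu)=n\langle\wt x,\mu\rangle$.
\item[(b)] The matrix $\sfP_\lambda$ (resp.\ $\bP_\lambda$) represents the form $n\omega$ in a basis of $A$, where $\omega(x,y)=\kappa(x,\tau y)$.
\item[(c)] The invariant factors of $\kappa$ are $1$, repeated $r$ times, and $n$, repeated $|V|-r$ times.
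\item[(d)] The left and right radicals of $\kappa$ modulo $n$ are the same subgroup $A_0$. We have $\wt A_0=R^{\cP}$ and $\wt A=B_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Lambda$ be the group of balanced vectors in $\bZ^V$. In the stated case, \eqref{eq:K1} says that $x\in A$ if and only if $x\bK$ vanishes on $U$. Hence in both cases $x\mapsto x\bK$ is an isomorphism $A\to\Lambda$ carrying $\bP$ to $\bQ$. In the stated case, the weight at the new punctures maps $\bZ^U$ isomorphically onto the sum of one copy of $L$ for each new puncture. So $\bZ^{\bV_{\lambda^*}}=A\oplus\bZ^U$. In both cases, therefore, the dot product identifies $\bZ^V$ with $\Hom(A,\bZ)$, and the map $x\mapsto\kappa(x,\cdot)$ has image $\Lambda$.

(a) Reading off the coordinates at the vertices $f(p,i)$ with $p\in\cP$ gives a left inverse of $\varphi$. (In the stated case these are the vertices $(0,i,n-i)$.) The second claim follows from \eqref{eq:wt}. The third follows from \eqref{eq:K1}, since in the stated case $x\bK$ vanishes on $U$.

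(b) By the first paragraph and Theorem~\ref{thm:LY}(a), (b), the form in question is the restriction of $\bP$ to $A$. By \eqref{eq:K3}, \eqref{eq:K2} and (a),
$$\tfrac1n\bP(x,y)=2\kappa(x,y)-n\langle\wt x,\wt y\rangle=\kappa(x,\tau y).$$

(c) Since $n\bZ^V\subset\Lambda$, it suffices to show that $\Lambda/n\bZ^V\cong\bZ_n^r$. The function $c_1i+c_2j+c_3k$ modulo $n$ determines $(c_1,c_2,c_3)$ up to a common additive constant. Its restriction to the side $p_1p_2$ is $(c_1-c_2)i$, which is equivalent to the datum of $c_1-c_2\in\bZ_n$. Assigning these differences to the oriented edges identifies balanced vectors modulo $n$ with $\bZ_n$-valued $1$-cocycles of the triangulation. In the stated case, vanishing on $U$ means that the cocycle vanishes on the side $p_1p_3$ of each attached triangle. Every cocycle of $\lambda$ has exactly one such extension to $\lambda^*$. So in both cases $\Lambda/n\bZ^V\cong H^1(\overline\Sigma,\cP;\bZ_n)$, which is free of rank $\ell-\chi(\Sigma)=r$.

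(d) For $v\in V$, the row $h_v$ lies in $A$ by Lemma~\ref{lem:local}, and $\kappa(h_v,\cdot)$ is $n$ times the $v$-th basis vector of $\bZ^V$. So these rows span the left radical $A_0$, and Lemma~\ref{lem:local} gives $\wt A_0=R^{\cP}$. By \eqref{eq:K2}, $A_0$ is then contained in the right radical. Both have index $n^r$ by (c), so they are equal.

We have $\wt A\subset B_0$ because $i+j+k=n$. A vertex $(1,n-1,0)$ on an edge of $\lambda$ with ends $p,p'$ has weight $\varpi_1p-\varpi_1p'$ modulo $R^{\cP}$. These elements generate $B_0/R^{\cP}$, since the graph formed by the edges of $\lambda$ is connected.
\end{proof}

\subsection{The center when $\hat q$ is a root of unity}
For $e\mid n$, put $A_e=A_0+eA$. From now on, $\rho(M)$ is the index of the radical of $\omega$ modulo $M$.

\begin{cor}\label{cor:center}
Let $M\ge1$ and $e=\gcd(M,n)$. The right radical of $\kappa$ modulo $M$ is $\frac MeA_e$, and
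\begin{equation}\label{eq:rho}
\rho(M)=\frac{(M/e)^{|V|}\,e^r}{\bigl[A:\tau A+\frac MeA_e\bigr]}.
\end{equation}
For $M=m'$, the center of $\A$ (resp.\ $\rA$) is spanned by the monomials $a^y$ with $\tau y\in\frac MeA_e$.
\end{cor}

\begin{proof}
Put $\kappa$ in Smith normal form using Proposition~\ref{prop:factor}(c). In the basis used for the second argument, the right radical modulo $M$ is $M\bZ^r\oplus\frac Me\bZ^{|V|-r}$. Taking $M=n$ shows that $A_e=e\bZ^r\oplus\bZ^{|V|-r}$. This proves the first claim, and shows that $\frac MeA_e$ has index $(M/e)^{|V|}e^r$. By Proposition~\ref{prop:factor}(b), the radical of $\omega$ modulo $M$ is $\tau^{-1}(\frac MeA_e)$. Its index is $[\tau A+\frac MeA_e:\frac MeA_e]$, which is \eqref{eq:rho}. The last claim is Lemma~\ref{lem:rank}.
\end{proof}

\section{The PI-degree}\label{sec:PI}

\subsection{An index lemma}
The next lemma moves the denominator of \eqref{eq:rho} from $A$ to $B$.

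\begin{lem}\label{lem:index}
Let $\varphi\colon Y\to X$ and $w\colon X\to Y$ be homomorphisms of abelian groups such that $\varphi Y$ is a direct summand of $X$. Put $\tau=2-\varphi w$ and $\sigma=1-w\varphi$. If a subgroup $X'\subset X$ contains all elements of order $2$, then
$$[X:\tau X+2X']=[X:\varphi Y+2X]\cdot[Y:(1+\sigma)Y+wX'+\ker\varphi].$$
\end{lem}

\begin{proof}
Let $D=\tau X+2X'$. Then $\varphi Y+D=\varphi Y+2X$, so it suffices to show that
$$\varphi^{-1}(D)=(1+\sigma)Y+wX'+\ker\varphi .$$
The inclusion $\supset$ follows from $\varphi(1+\sigma)=\tau\varphi$ and $\varphi wx'=2x'-\tau x'$. Conversely, let $\varphi y=\tau x+2x'$ with $x'\in X'$. Then $2(x+x')\in\varphi Y$. As $\varphi Y$ is a direct summand, $x+x'=\varphi y'+z$ with $2z=0$. Put $x''=x'-z\in X'$. Then $x=\varphi y'-x''$ and $2x'=2x''$, so
$$\varphi y=\tau\varphi y'-\tau x''+2x''=\varphi\bigl((1+\sigma)y'+wx''\bigr).\qedhere$$
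\end{proof}

\subsection{Dimension of the quantum tori over their centers}
For an arbitrary $M\ge1$, write $e=\gcd(M,n)$, $d=\gcd(M,2n)$, $m=M/d$ and $n'=2n/d$. Put
$$N=\begin{cases}|V|-t(n-1)&\text{in the stated case},\\
|V|-t(n-1)-(b-t)\lfloor n/2\rfloor&\text{in the reduced case}.\end{cases}$$
We apply Lemma~\ref{lem:index} twice, once to $A$ and once to a quotient of $A$.

\begin{prop}\label{prop:odd}
If $n'$ is odd, then $\rho(M)=2^{|W|-r+t}\,\theta^{-(b-t)}\,d^{\,r-t}m^N$. Here $\theta=2^{n-1}$ in the stated case with $m$ even, and $\theta=\gcd(2,n)$ otherwise.
\end{prop}

\begin{proof}
The hypothesis gives $d=2e$, $M/e=2m$ and $n=n'e$. Lemma~\ref{lem:index} with $X=A$, $Y=B$ and $X'=mA_e$ yields
\begin{equation}\label{eq:first}
[A:\tau A+2mA_e]=2^{|V|-|W|}\,[B:(1+\sigma)B+m\wt A_e].
\end{equation}

By Proposition~\ref{prop:factor}(d), $\wt A_e=R^{\cP}+eB_0$. Together with the single element $e\varpi_1p$, this group generates $L_e^{\cP}$. Modulo $(1+\sigma)B+\wt A_e$, that element is killed by $2$, because $(1-\sigma)\varpi_1p\in B_0$. It is also killed by the odd number $n'$, because $n\varpi_1\in R$. So it vanishes, and we may replace $\wt A_e$ by $L_e^{\cP}$ in \eqref{eq:first}.

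The group $B/(1+\sigma)B$ is defined by the relations $\mu p=-\mu S(p)$ in the stated case and $\mu p=\mu^*S(p)$ in the reduced case. It therefore has one summand for each cycle of $S$. An even cycle gives $L$. An odd cycle gives $L/2L$ in the stated case and $L/(1-*)L$ in the reduced case. Since $L_e$ is stable under $*$, the index on the right of \eqref{eq:first} is the product over the cycles of the indices of the image of $mL_e$. These are as follows; note that $e\equiv n\bmod2$.
\begin{itemize}
\item In $L$, the index is $m^{n-1}e$.
\item In $L/2L$, it is $2^{n-1}$ if $m$ is even, and $|\bZ_e/2\bZ_e|=\gcd(2,n)$ if $m$ is odd.
\item The group $L/(1-*)L$ is free of rank $\lfloor n/2\rfloor$. The image of $L_e$ has index $|\bZ_e/2\bZ_e|$, so that of $mL_e$ has index $m^{\lfloor n/2\rfloor}\gcd(2,n)$.
\end{itemize}
The product is $e^t\theta^{b-t}m^{|V|-N}$. Now \eqref{eq:rho} gives
$$\rho(M)=\frac{(2m)^{|V|}e^r}{2^{|V|-|W|}\,e^t\,\theta^{b-t}\,m^{|V|-N}}=2^{|W|}\theta^{-(b-t)}e^{r-t}m^N .\qedhere$$
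\end{proof}

\begin{prop}\label{prop:even}
If $M\ge2$ is a power of $2$ dividing $n$, then
$$\rho(M)=M^{r-t}\cdot\begin{cases}2^{-2g-2\lfloor(b-t)/2\rfloor}&\text{if }M=2,\\
2^{-2g-2\max\{b-t-1,0\}}&\text{if }4\mid M.\end{cases}$$
\end{prop}

\begin{proof}
Let $X=A/A_M\cong\bZ_M^r$ and $Y=B/L_M^{\cP}=\bZ_M^{\cP}$. Let $Y_0\subset Y$ consist of the vectors with coordinate sum zero, and let $\one=\sum_pp\in Y$. By Proposition~\ref{prop:factor}(d), $\wt$ induces a map $X\to Y$ with image $Y_0$.

Modulo $M$, the form $n\langle\ ,\ \rangle$ is minus the dot product on $Y$, and $A_M$ is the right radical of $\kappa$. So by Proposition~\ref{prop:factor}(a), $\varphi\mu\in A_M$ if and only if the class of $\mu$ in $Y$ is orthogonal to $Y_0$, that is, a multiple of $\one$. Hence $\varphi$ induces a map $Y\to X$ with kernel $\bZ_M\one$. Its image is a free $\bZ_M$-module of rank $\ell-1$, and so is a direct summand of $X$.

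By \eqref{eq:rho}, $\rho(M)=M^r/[X:\tau X]$. Apply Lemma~\ref{lem:index} with $X'=\frac M2X$. Since $2X'=0$ and $r-\ell+1=2g+b-1$, we get
$$[X:\tau X]=2^{2g+b-1}|G|,\qquad G=Y\big/\bigl((1+S)Y+\tfrac M2Y_0+\bZ_M\one\bigr).$$

If $M=2$, then $(1+S)Y\subset Y_0$, so $G=\bZ_2/(\ell)$ has order $\gcd(2,b-t)$. This gives $[X:\tau X]=2^t\,2^{2g+2\lfloor(b-t)/2\rfloor}$.

Let $4\mid M$. We have $Y/(1+S)Y=\bZ_M^t\oplus\bZ_2^{b-t}$, with one generator $y_j$ for each cycle of $S$, and each puncture maps to $\pm y_j$. The vector $\one$ maps to the sum of the generators of $\bZ_2^{b-t}$. The image of $\frac M2Y_0$ is generated by the elements $\frac M2(y_i-y_j)$.
\begin{itemize}
\item If $b=t$, this image has order $2^{t-1}$. So $|G|=M^t2^{1-t}$ and $[X:\tau X]=M^t2^{2g}$.
\item If $b>t$, this image is $\frac M2\bZ_M^t$, because $\frac M2y_j=0$ for an odd cycle. So $|G|=(M/2)^t2^{b-t-1}$ and $[X:\tau X]=M^t2^{2g+2(b-t-1)}$.\qedhere
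\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:reduced}]
By Theorem~\ref{thm:LY}(c), Lemma~\ref{lem:rank} and Proposition~\ref{prop:factor}(b), the ranks in question equal $\rho(m')$. Define the real number $\varepsilon(M)$ by
$$\rho(M)=2^{\varepsilon(M)}d^{\,r-t}m^N .$$
Since $\rho$, $d$ and $m$ are multiplicative on coprime values of $M$, the function $\varepsilon$ is additive on them.

If $n'$ is odd, Proposition~\ref{prop:odd} gives cases (ii), (iii) and (iv) of both theorems.

If $M$ is odd, let $\nu$ be the largest power of $2$ dividing $2n$. Both $\nu$ and $\nu M$ have odd $n'$ and odd $m$. By Proposition~\ref{prop:odd}, $\varepsilon(M)=\varepsilon(\nu M)-\varepsilon(\nu)=0$. This is case (i).

If $M$ and $n'$ are both even, the largest power $2^a$ of $2$ dividing $M$ also divides $n$. By case (i), $\varepsilon(M)=\varepsilon(2^a)$, and Proposition~\ref{prop:even} gives cases (v) and (vi).
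\end{proof}

\section{Matrix decomposition}

An anti-symmetric integer matrix is congruent over $\bZ$ to a direct sum of a zero matrix and blocks $\left(\begin{smallmatrix}0&z\\-z&0\end{smallmatrix}\right)$, where each $z$ accounts for two equal invariant factors. The following result therefore gives the decompositions of $\sfP_\lambda$ and $\bP_\lambda$. It extends \cite[Corollaries 3 and 4]{KW25} to all $n$, $b$ and $t$.

\begin{cor}
The matrix $\frac1n\sfP_\lambda$ (resp.\ $\frac1n\bP_\lambda$) has $N$ nonzero invariant factors $z_1\mid\dots\mid z_N$. The odd part of $z_i$ is $1$ for $i\le r-t$, and is the odd part of $n$ for $i>r-t$. Let $2^k$ be the largest power of $2$ dividing $n$, and let $c_a$ be the number of $z_i$ not divisible by $2^a$. For $1\le a\le k$,
$$c_a=\begin{cases}2\lfloor(\ell-1)/2\rfloor&\text{if }a=1,\\
r-t-2\lfloor\max\{b-t-1,0\}/2\rfloor&\text{if }a=2,\\
r-t&\text{if }a\ge3.\end{cases}$$
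Next, $c_{k+1}=|W|$ for odd $n$, and $c_{k+1}=|W|-(b-t)-\varepsilon(2^k)$ for even $n$. Finally, $c_a=N$ for $a\ge k+2$, except that $c_{k+2}=N-2(b-t)\lfloor(n-1)/2\rfloor$ in the stated case.
\end{cor}

\begin{proof}
We have $\rho(M)=\prod_iM/\gcd(M,z_i)$. So for a prime $p$, the number of $z_i$ not divisible by $p^a$ is $\log_p\bigl(\rho(p^a)/\rho(p^{a-1})\bigr)$. Substitute the values of $\rho$ found in Section~\ref{sec:PI}.
\end{proof}

\end{document}
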